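\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Lr}{\mathcal{L}_r}
\newcommand{\Lv}{\mathcal{L}_{val}}
\newcommand{\Th}{\mathtt{Th}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cons}{Cons}
\newcommand{\stp}[1]{\medskip\noindent\textsc{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{general}}
\newtheorem*{corA}{Corollary \ref{final}}
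\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Finite Undecidability in Henselian Fields with Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field is \emph{finitely undecidable} if every finite set of sentences true in it has an undecidable set of consequences. Tyrrell proved this, in the language of valued fields, for henselian nontrivially valued fields that have characteristic $0$ or are separably defectless Kaplansky. We prove it, already in the language of rings, for every henselian nontrivially valued field with perfect completion. There is no condition on the defect or the degree of imperfection, and the valuation need not be definable. It follows that every NTP$_2$ field with a nontrivial henselian valuation is finitely undecidable. For the remaining henselian fields, such as $\F_p((t))$, we prove undecidability for axioms that are universal-existential relative to the quotients of the valuation ring.
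\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question, proposed as a goal by Tyrrell \cite[\S 3]{tyrrell}:

\begin{prob}\label{prob}
Is every henselian nontrivially valued field finitely undecidable?
\end{prob}

We write $\Lr$ for the language of rings, $\Lv$ for its expansion by a predicate for the valuation ring, and $\Cons(T)$ for the set of consequences of $T$.

\begin{definition}
An $\mathcal L$-structure $M$ is \emph{finitely undecidable} if $\Cons(T)$ is undecidable for every finite $T\subseteq\Th(M;\mathcal L)$.
\end{definition}

Such a structure cannot have a finitely axiomatisable theory. Ziegler \cite{ziegler} proved that algebraically closed, real closed and $p$-adically closed fields are finitely undecidable, and Shlapentokh \& Videla \cite{sv} generalised his construction. Tyrrell treated PAC and PRC fields in \cite{tyrrell2}. In \cite{tyrrell} he answered Problem~\ref{prob} positively, in $\Lv$, for fields of characteristic $0$ and for separably defectless Kaplansky fields of characteristic $p>0$. His result passes to $\Lr$ when the valuation is definable.

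We keep only one consequence of these hypotheses, namely that the completion is perfect. This is automatic in characteristic $0$. In characteristic $p$ it says that $K^p$ is dense in $K$, or that $K$ is \emph{deeply ramified} \cite{gr,kr}. It holds for all perfect fields, and for all separably tame fields \cite[Corollary 3.12]{tame}, which include Tyrrell's. Our main result is:

\begin{thmA}
Let $(K,v)$ be a henselian nontrivially valued field with perfect completion. Every finite $T\subseteq\Th(K;\Lv)$ has a model whose underlying field interprets $(\N,+,\cdot)$ with parameters. Hence $K$ is finitely undecidable, both as a field and as a valued field.
\end{thmA}

Call a field \emph{t-henselian} if it is elementarily equivalent to a field with a nontrivial henselian valuation. The theorem carries the results of \cite{tyrrell} on NIP henselian fields over to NTP$_2$:

\begin{corA}
A t-henselian field is finitely undecidable if it is perfect, or has characteristic $p>0$ and finitely many Artin--Schreier extensions, or is \textup{NTP}$_2$, or is $n$-dependent for some $n$.
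\end{corA}

We do not settle Problem~\ref{prob} when the completion is imperfect. In particular, the question from \cite{tyrrell} whether $\F_p((t))$ is finitely undecidable is left open. What we can prove for all henselian fields restricts the shape of the axioms. A sentence is \emph{relatively $\forall\exists$} if it is $\forall\exists$ apart from arbitrary quantification over the rings $\Oo/c\m$ with $c\neq0$ (Definition~\ref{rel}).

\begin{thmB}
Let $(K,v)$ be any henselian nontrivially valued field. Let $T$ be a finite set of sentences which follow from the theory of the value group and the relatively $\forall\exists$ sentences true in $(K,v)$. Then $T$ has a model whose underlying field interprets $(\N,+,\cdot)$ with parameters, and $\Cons(T)$ is undecidable.
\end{thmB}

Thus $\F_p((t))$ is finitely undecidable if its theory is model complete with a constant for $t$, or if it is axiomatised by extremality together with its value group and residue field (Corollary~\ref{laurent}).

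The strategy is Ziegler's: find undecidable subfields that are closed under extensions of small degree, and show that their ultraproduct has the right theory. In \S\ref{construction} we build such subfields, dense in a model of $\Th(K;\Lv)$, by equipping them with a second valuation whose residue field is one of Ziegler's fields. In \S\ref{disc} and \S\ref{perfect} we show that suitable dense subfields are elementary when the completion is perfect (Theorem~\ref{transfer}).

Statements of this last kind are known for separably tame fields, by Kuhlmann \cite{tame} and Kuhlmann \& Pal \cite{kp}. Jahnke \& Kartas \cite{jk} obtained them for perfect fields in which some $\Oo[\varpi^{-1}]$ is algebraically maximal, by passing to a tame coarsening in an ultrapower. Jahnke \& van der Schaaf \cite{js} extended this to a class of imperfect fields containing all deeply ramified henselian fields of rank $1$. Since we allow defect at arbitrarily coarse valuations, we argue directly. The back-and-forth keeps track of the Galois action, in the manner of Jarden \& Kiehne \cite{jarkie}. It uses Kuhlmann's structure theorems for valued function fields, and the almost purity argument of Tate \cite{tate} (see also \cite{gr}).

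Undecidability will always come from the following; see \cite{tmr} and the discussion in \cite[\S1]{tyrrell}.

\begin{thm}[Tarski]\label{tarski}
If a structure $M$ in a finite language interprets $(\N,+,\cdot)$ with parameters, then $\Cons(T)$ is undecidable for every $T\subseteq\Th(M)$.
\end{thm}

\begin{remark}
\emph{Notation.} Valuations are additive, with ring $\Oo$ and maximal ideal $\m$. We write $a\sim b$ if $a=b=0$ or $v(a-b)>v(a)$. The algebraic closure, separable closure and henselisation of $E$ are $\widetilde E$, $E^s$ and $E^h$. The degree of imperfection lies in $\N\cup\{\infty\}$. An extension $L/E$ in characteristic $p$ is separable exactly when a $p$-basis of $E$ stays $p$-independent in $L$. We will use that a proper subfield of a nontrivially valued field contains no ball, as every element is a quotient of two elements near $0$.
\end{remark}

\section{Ziegler's Construction with a Second Valuation}\label{construction}

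We need Ziegler's theorem only for algebraically closed fields.

\begin{thm}[Ziegler]\label{zieg}
Let $p$ be zero or prime, and $q\neq p$ a prime. There is a countable field $k$ of characteristic $p$ which interprets $(\N,+,\cdot)$ with parameters and has no proper extension of degree less than $q$.
\end{thm}

\begin{proof}
By \cite[p.~270]{ziegler} (see \cite[Theorem 2.1]{tyrrell}) there is a field of characteristic $p$ in which $\Z$ or $\F_p[t]$ is definable with parameters, and all of whose proper finite extensions have degree divisible by $q$. Both rings interpret $\N$ \cite{robinson}. Take a countable elementary subfield containing the ring and the parameters.
\end{proof}

For the rest of this section $(K,v)$ is any henselian nontrivially valued field, of characteristic $p\ge0$, and $(K^*,v)$ is an $\aleph_1$-saturated elementary extension. If $p>0$ and the degree of imperfection $e$ is finite, fix a $p$-basis $u=(u_1,\dots,u_e)$ of $K$. Otherwise let $u$ be empty.

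\begin{prop}\label{build}
Let $q$ be a prime larger than the residue characteristic of $K$. There are $(K_q,v)\preceq(K^*,v)$ and a subfield $N_q\subseteq K_q$ containing $u$ such that:
\begin{enumerate}
\item $N_q$ is dense in $K_q$;
\item $K_q/N_q$ is separable, and the two fields have the same degree of imperfection;
\item no element of $K_q\setminus N_q$ has degree less than $q$ over $N_q$;
\item the field $N_q$ interprets $(\N,+,\cdot)$ with parameters.
\end{enumerate}
\end{prop}

\begin{proof}
Take $k$ from Theorem~\ref{zieg}. Let $\Delta$ be the group of rationals with denominator prime to $q$, and let $(H,w)$ be the Hahn series field $k((s^\Delta))$. It is henselian and defectless, and $\Delta$ is divisible by every prime but $q$. Hence $H$ has no proper extension of degree less than $q$. In particular it is perfect.

A \emph{pair} $(N,j)$ consists of a countable subfield $N\subseteq K^*$ containing $u$, with $K^*/N$ separable, and an embedding $j:N\to H$. The field generated by $u$ is purely transcendental over the prime field, so it gives a pair. The union of a countable chain of pairs is a pair.

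\stp{Step 1:} \emph{Given a ball $B\subseteq K^*$ and a nonzero monomial $cs^\delta\in H$, any pair extends to one containing some $x\in B$ with $j(x)\sim cs^\delta$.}

Choose $\xi\sim cs^\delta$ transcendental over $j(N)$. If $p=0$, take $x\in B$ transcendental over $N$, and extend $j$ to $N(x)$ by $x\mapsto\xi$. If the degree of imperfection is infinite, do the same with $x\in B$ outside $(K^*)^pN$, which is a proper subfield by saturation. Such an $x$ is transcendental over $N$, and $K^*/N(x)$ is separable.

Suppose $e$ is finite. For $x\in K^*$ define tuples $x_n=(x_{n,\alpha})_\alpha$ by
\[
x=\sum_{\alpha\in\{0,\dots,p^n-1\}^e}u^\alpha x_{n,\alpha}^{p^n},\qquad\text{so that}\qquad x_{n,\alpha}=\sum_{\beta\in\{0,\dots,p-1\}^e}u^\beta x_{n+1,\alpha+p^n\beta}^{p}.
\]
A nonzero polynomial in $x_n$ becomes a nonzero polynomial in $x_{n+1}$ under this substitution. The tuples $x_n$ with $x\in B$ form a nonempty open set, which is Zariski dense. So by saturation there is $x\in B$ for which every $x_n$ is algebraically independent over $N$. The field $N'=\bigcup_nN(x_n)$ has $p$-basis $u$, so $K^*/N'$ is separable. We pass from $N(x_n)$ to $N(x_{n+1})$ by adjoining the $x_{n+1,\alpha+p^n\beta}$ with $\beta\neq0$, which are algebraically independent over $N(x_n)$, and then some $p$-th roots. As $H$ is perfect and has uncountable transcendence degree, $x\mapsto\xi$ extends to an embedding of $N'$.

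\stp{Step 2:} \emph{Algebraic extensions.} If $y\in K^*$ has degree less than $q$ over $N$, then $j$ extends to $N(y)$, since polynomials of degree less than $q$ split over $H$. Now let $b\in N$ be a $q$-th power in $K^*$ but not in $N$, with $j(b)$ a $q$-th power in $H$. Then $Y^q-b$ is irreducible over $N$, so $j$ extends to $N(y)$ for a root $y\in K^*$. In both cases $K^*/N(y)$ is separable, so we obtain a pair.

\stp{Step 3:} \emph{Closing off.} Alternate these extensions with passing to countable elementary substructures of $K^*$. We obtain a countable $K_q\preceq K^*$ and a pair $(N,j)$ with $N\subseteq K_q$, satisfying (3) and the following:
\begin{itemize}
\item[(a)] for each ball $B$ of $K_q$ and each nonzero monomial $cs^\delta$, there is $x\in N\cap B$ with $j(x)\sim cs^\delta$;
\item[(b)] if $b\in N$ is a $q$-th power in $K_q$ and $j(b)$ is a $q$-th power in $H$, then $b$ is a $q$-th power in $N$.
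\end{itemize}
Put $N_q=N$. Then (1) follows from (a).For (2), note that $K^*/N$ is separable. If $e$ is finite then $u$ is a $p$-basis of $N$. If it is infinite, Step~1 has supplied infinitely many $p$-independent elements.

\stp{Step 4:} \emph{Defining $w$.} Write $w$ also for the valuation $w\circ j$ of $N$. By (a) it has value group $\Delta$ and residue field $k$. So (4) follows if we define its valuation ring in the field $N$.

By (a), choose $a\in N$ with $w(a)=1$ and $v(a-1)>0$. Put
\[
D=\{x\in N: 1+ax^q\text{ is a $q$-th power in }N\},\qquad J=\{x\in N: w(x)>-1/q\}.
\]
If $x\notin J$ then $w(1+ax^q)=1+qw(x)\notin q\Delta$. Hence $D\subseteq J$. Conversely, let $x\in J$ with $v(x)<0$. By Hensel's Lemma, $1+ax^q=x^q(a+x^{-q})$ is a $q$-th power in $K_q$, and its image is one in $H$. So $x\in D$ by (b).

For any $x\in J$, (a) gives $y\in N$ with $w(y)=0$ and $v(y)<\min(0,v(x))$. Then $y$ and $x-y$ lie in $D$. Hence $J=D+D$ is definable. As $\Delta$ is dense in $\mathbb R$, the valuation ring of $w$ is $\{c\in N:cJ\subseteq J\}$.
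\end{proof}

\begin{definition}
A subfield $N$ of a valued field $L$ is \emph{full} if it is dense and relatively algebraically closed, $L/N$ is separable, and $N$ and $L$ have the same degree of imperfection.
\end{definition}

\begin{cor}\label{criterion}
Let $\theta$ be an $\Lv(u)$-sentence which holds in every full subfield, containing $u$, of every model of $\Th(K;\Lv(u))$. Then $(N_q,v)\models\theta$ for all large $q$.
\end{cor}

\begin{proof}
Otherwise $\theta$ fails in an ultraproduct $\prod_qN_q/\mathcal U$ with $\mathcal U$ nonprincipal. By \L o\'s' Theorem and (1)--(3), this is a full subfield of $\prod_qK_q/\mathcal U$, which is a model of $\Th(K;\Lv(u))$.
\end{proof}

\section{Fixed Points on a Disc}\label{disc}

Let $\Oo$ be a henselian valuation ring. We write $\Oo\{X\}$ for the henselisation of $\Oo[X]$ at $(\m,X)$, and $\M$ for its maximal ideal. A local homomorphism from $\Oo$ to a henselian local ring $B$ extends uniquely to a local homomorphism $\Oo\{X\}\to B$ sending $X$ to a given element of the maximal ideal of $B$. So we may evaluate $f\in\Oo\{X\}$ at points of $\m$, and expand it in $\Oo[[X]]$. Call $f$ \emph{primitive} if one of its coefficients is a unit.

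\begin{lem}\label{ring}\leavevmode
\begin{enumerate}
\item Every nonzero $f\in\Oo\{X\}$ equals $ag$ with $a\in\Oo$ and $g$ primitive. Hence $\Oo\{X\}$ embeds in $\Oo[[X]]$, and $f\in\mathfrak a\Oo\{X\}$ if and only if the coefficients of $f$ lie in the ideal $\mathfrak a$.
\item For a prime ideal $\p$ of $\Oo$, the ring $\Oo\{X\}/\p\Oo\{X\}=(\Oo/\p)\{X\}$ is a domain algebraic over $(\Oo/\p)[X]$. So a homomorphism from it is injective if it is injective on polynomials.
\item If $g(0)\in\m$ and $g'(0)$ is a unit, then $g$ has exactly one zero in $\m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $f$ comes from the henselisation $B$ of $A[X]$ at $(\m_A,X)$, for some noetherian henselian local ring $A$ mapping locally to $\Oo$. Let $I\subseteq A$ be the ideal generated by its coefficients. By Krull's intersection theorem $B/IB$ embeds in $(A/I)[[X]]$, so $f\in IB$. As $I$ is finitely generated, $I\Oo$ is generated by a single coefficient $a$. Then $f=ag$, and $g$ has a coefficient equal to $1$.

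(2) Henselisation commutes with quotients and is ind-\'etale. The ring is a domain by (1).

(3) The local $\Oo$-algebra $\Oo\{X\}/(g)$ is ind-\'etale with the same residue field as $\Oo$, so it equals $\Oo$.
\end{proof}

Now suppose $\Oo$ is perfect of characteristic $p>0$. Let a finite group $\Gamma$ act on $\Oo\{X\}$ by ring automorphisms that preserve $\Oo$. It acts trivially on the value group, so it preserves every ideal of $\Oo$. For $\sigma\in\Gamma$ put
\[
f_\sigma=\sigma(X),\qquad I_\sigma=(\sigma a-a: a\in\Oo).
\]
Every element of $I_\sigma$ is a multiple of a single $\sigma a-a$, and $(\sigma a-a)^{1/p}=\sigma a^{1/p}-a^{1/p}$. Hence $I_\sigma$ is radical, so it is prime or equal to $\Oo$. (Compare the ramification ideals of independent defect extensions in \cite{kr}.) We say $h\in\m$ is \emph{fixed modulo $\q$} if $f_\sigma(h)\equiv\sigma h \bmod\q$ for all $\sigma\in\Gamma$.

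\begin{prop}\label{fixed}
Let $\q$ be a prime ideal of $\Oo$. Suppose that some $h\in\m$ is fixed modulo $\q$, and that
\begin{equation}\label{star}\tag{$\ast$}
f_\sigma\equiv X \bmod I_\sigma\Oo\{X\}\quad\text{whenever } I_\sigma\subsetneq\q .
\end{equation}
Then there is $h\in\m$ with $f_\sigma(h)=\sigma h$ for all $\sigma\in\Gamma$.
\end{prop}

\begin{proof}
Assume $\q\neq0$, and let $\p$ be the largest of the ideals $I_\sigma$ strictly contained in $\q$. There is one, as $I_1=0$. It is enough to find a point fixed modulo $\p$, since \eqref{star} then holds for $\p$ and we reach the zero ideal in finitely many steps.

By \eqref{star}, the normal subgroup $\{\sigma:I_\sigma\subseteq\p\}$ acts trivially on $(\Oo/\p)\{X\}$. Dividing by this subgroup and by $\p$, we may assume that $\p=0$ and $I_\sigma\supseteq\q$ for all $\sigma\neq1$. Replacing $X$ by $X-h$, we may assume that every $f_\sigma(0)$ is a multiple of some nonzero $b\in\q$.

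All $p$-power roots of $b$ lie in $\q$. So we can choose $a_\sigma\in\Oo$ for $\sigma\ne1$ such that $d=\prod_{\sigma\neq1}(a_\sigma-\sigma a_\sigma)$ satisfies $2v(d)<v(b)$. Expanding, there are $x_i,y_i\in\Oo$ such that for all $\tau\in\Gamma$,
\[
\sum_ix_i\,\tau(y_i)=\prod_{\sigma\neq1}(\tau a_\sigma-\sigma a_\sigma)=\begin{cases}d&\text{if }\tau=1,\\0&\text{otherwise.}\end{cases}
\]
Multiply by $f'_\tau(0)$ and sum over $\tau$. As $f_1=X$, the total is $d$. Hence for some $y=y_i$, the element $c=\sum_\tau\tau(y)f'_\tau(0)$ has $v(c)\le v(d)$.

The element $\zeta=\sum_\tau\tau(yX)$ of $\Oo\{X\}$ is $\Gamma$-invariant. It satisfies $\zeta'(0)=c$ and $v(\zeta(0))\geq v(b)>2v(c)$. By Lemma~\ref{ring}(3), applied to $c^{-2}\zeta(cX)$, it has exactly one zero $h$ with $v(h)>v(c)$. For $\sigma\in\Gamma$, the map $f\mapsto\sigma^{-1}\big((\sigma f)(h)\big)$ is a local $\Oo$-algebra homomorphism, so it is evaluation at $h'=\sigma^{-1}(f_\sigma(h))$. It kills $\zeta$, and $v(h')\ge\min(v(b),v(h))>v(c)$. Therefore $h'=h$.
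\end{proof}

\section{Henselian Fields with Perfect Completion}\label{perfect}

Let $(P,v)$ be a perfect henselian field of characteristic $p>0$. Put $\Omega=\widetilde P$ and $G=\Gal(\Omega/P)$. Let $C\subseteq\Omega$ be the algebraic closure of a countable subfield of $P$. Call an embedding $\varphi:C\to\Omega$ \emph{tight} if it commutes with $G$ and $\varphi(c)\sim c$ for all $c\in C$. A tight embedding preserves values.

\begin{prop}\label{lift}
Let $\varphi:C\to\Omega$ be tight, and let $S\subseteq\Omega^\times$ be finite and $G$-stable. Then $\varphi$ extends to a ring homomorphism $\iota:C[S]\to\Omega$ which commutes with $G$ and satisfies $\iota(f)\sim f$ for all $f\in S$.
\end{prop}

We will reduce this to function fields of one variable, whose structure is known.

\begin{thm}[Kuhlmann]\label{kuhl}
Let $F$ be a valued function field of one variable over an algebraically closed field $C$. There is $z\in F$, transcendental over $C$, for which one of the following holds.
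\begin{enumerate}
\item[(A)] We have $v(z-c)=\min(v(z),v(c))$ for all $c\in C$, and $vF=vC(z)$. Moreover $\Oo_F$ is a localisation of $\Oo_{C(z)}[\eta]$, where the minimal polynomial $g$ of $\eta$ over $C(z)$ has coefficients in $\Oo_{C(z)}$ and $v(g'(\eta))=0$.
\item[(B)] The extension $F/C$ is immediate, and $F^h=C(z)^h$.
\end{enumerate}
\end{thm}

\begin{proof}
If $F/C$ is immediate, (B) is \cite[Theorem 1.1]{elim2}. Otherwise, choose $z$ so that either $v(z)$ generates $vF/vC\cong\Z$, or $v(z)=0$ and the residue of $z$ is a separating transcendence basis of $Fv/Cv$. By the stability theorem \cite{elim1}, $F^h/C(z)^h$ is defectless, hence unramified (see also \cite{knaf}). So $\Oo_F$ is local-\'etale over $\Oo_{C(z)}$ and has the stated form \cite[Chapters V and X]{raynaud}.
\end{proof}

In case (B) we need a disc stable under $G$. Suppose $F\subseteq\Omega$ is $G$-stable and satisfies (B), and put
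\[
\mathcal C=\{\gamma\in vC:\gamma<v(z-c)\text{ for some }c\in C\}.
\]
A \emph{coordinate of radius $\gamma\in\mathcal C$} is an element $\xi=(z-c)/r$ with $c,r\in C$ and $v(r)=\gamma<v(z-c)$. By Lemma~\ref{ring}(2), $X\mapsto\xi$ embeds $\Oo_C\{X\}$ in $\Oo_{F^h}$. The image $R_\gamma$ depends only on $\gamma$, and increases with $\gamma$.

Each $z-a$ with $a\in C$ lies in $C^\times R_\gamma^\times$ once $\gamma\ge v(z-a)$. So $\bigcup_\gamma R_\gamma$ is a henselian local ring dominating $\Oo_{C(z)}$, and therefore
\begin{equation}\label{union}
\Oo_{F^h}=\bigcup_{\gamma\in\mathcal C}R_\gamma .
\end{equation}

\begin{lem}\label{stable}
The ring $R_\gamma$ is $G$-stable for all large $\gamma\in\mathcal C$.
\end{lem}

\begin{proof}
Let $z'=\sigma z$ be one of the finitely many conjugates of $z$. It also satisfies (B), with the same set $\mathcal C$, and its rings are $R'_\gamma=\sigma R_\gamma$. By \eqref{union}, there is $\gamma_1$ with $z\in C\cdot R'_{\gamma_1}$, and $R'_{\gamma_1}\subseteq R_\gamma$ for all large $\gamma$. Fix such a $\gamma$, with coordinate $\xi$.

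By Lemma~\ref{ring}(1), $z'=b+ag$ with $b\in C$, $a\in C^\times$ and $g\in\xi R_\gamma$ primitive. Thus $g$ is a coordinate for $z'$ of radius $\delta=v(a)$, and $R'_\delta\subseteq R_\gamma$. A coordinate for $z'$ of radius $\gamma_1$ has the form $b'+(a/r)g$ with $b'\in C$ and $v(r)=\gamma_1$. It lies in $R_\gamma$, so $\delta\geq\gamma_1$.

Hence $\xi=a'g'$ with $a'\in C^\times$ and $g'$ primitive in $R'_\delta$. The inclusion $R'_\delta\subseteq R_\gamma$ is substitution of $g$, whose reduction is a nonzero power series with no constant term. So $g'$ is primitive in $R_\gamma$ too, and $a'$ is a unit. Thus $\xi\in R'_\delta$, and $R_\gamma=R'_\delta$.

In particular $R_\gamma$ and $\sigma R_\gamma$ are comparable under inclusion. Some power of $\sigma$ fixes $\xi$, hence preserves $R_\gamma$. So the two rings are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
\textsc{Step 1:} \emph{Reduction to one variable.} The map $\iota$ is determined by the tuple $(\iota f)_{f\in S}$, which must lie in the finite Galois extension $P(S)$ of $P$. We require it to satisfy finitely many equations over $\varphi(C)$, to be equivariant for $\Gal(P(S)/P)$, and to satisfy $\iota f\sim f$. This is a first-order condition in $(P,v)$ with parameters. So we may replace $P$ by an $\aleph_1$-saturated elementary extension, whose absolute Galois group acts on $\Omega$ through $G$.

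Suppose the proposition holds whenever $S$ is algebraic over $C(x)$ for a single $x\in P$. By saturation, $\varphi$ then extends to a tight embedding of $\widetilde{C(x)}$. A general $S$ is algebraic over the coefficients of $\prod_{f\in S}(Y-f)$, which lie in $P$, so finitely many such extensions suffice. We may therefore assume that $F=C(S)$ is a function field of one variable over $C$.

\stp{Step 2:} \emph{A disc with a Galois action.} Put $R=\Oo_\Omega\{X\}$ and $R_\Omega=R\otimes_{\Oo_\Omega}\Omega$. We construct an action of $G$ on $R$, extending its action on $\Oo_\Omega$, and an equivariant homomorphism $\Theta:C[S]\to R_\Omega$ extending $\varphi$, such that
\begin{equation}\label{good}
\Theta(f)\in f\cdot(1+\M)\quad\text{for all } f\in S.
\end{equation}
Take $z$ from Theorem~\ref{kuhl}.

\stp{Case (A).} Put $\Theta(z)=z(1+X)$. For $c\in C$ we have
\[
\Theta(z-c)-(z-c)=(c-\varphi c)+zX\in(z-c)\M,
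\]
because $v(z-c)=\min(v(z),v(c))$. So $\Theta$ extends to $C(z)$, and \eqref{good} holds for all $f\in C(z)^\times$. The polynomial $\Theta(g)$ has a unique root in $R$ congruent to $\eta$ modulo $\M$. Sending $\eta$ to this root extends $\Theta$ to $F$. By (A), every $f\in F^\times$ is an element of $C(z)^\times$ times a quotient of two units of $\Oo_F$ lying in $\Oo_{C(z)}[\eta]$. So \eqref{good} holds for all $f\in F^\times$.

Extend $\sigma\in G$ from $\Oo_\Omega$ to $R$ by
\[
X\mapsto f_\sigma:=\Theta(\sigma z)/\sigma z-1\in\M .
\]
Then $\sigma\Theta$ and $\Theta\sigma$ agree on $C$ and at $z$. They also agree at $\eta$, as both values are roots of $\Theta(\sigma g)$ congruent to $\sigma\eta$. Hence $\sigma\Theta=\Theta\sigma$. This gives $\sigma(f_\tau)=f_{\sigma\tau}$, so we have an action.

\stp{Case (B).} By \eqref{union} and Lemma~\ref{stable}, choose $\gamma$ such that $R_\gamma$ is $G$-stable and every $f\in S$ is an element of $C^\times$ times a $1$-unit of $R_\gamma$. Let $\xi$ be a coordinate of radius $\gamma$. Define $\Theta:R_\gamma\to R$ by $\varphi$ on $\Oo_C$ and $\xi\mapsto X$, and extend it to $C\cdot R_\gamma$. Then \eqref{good} holds, as $\varphi$ is tight. Extend $\sigma\in G$ to $R$ by $X\mapsto f_\sigma:=\Theta(\sigma\xi)$. Again $\sigma\Theta=\Theta\sigma$, since they agree on $\Oo_C$ and at $\xi$, and we have an action.

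\stp{Step 3:} \emph{A fixed point.} There are only finitely many distinct $f_\sigma$. Choose a finite Galois extension $P'/P$, with valuation ring $\Oo'$, such that they all lie in $\Oo'\{X\}$ and $P'$ contains $z$ in case (A), or $\xi$ in case (B). Then $\Gal(\Omega/P')$ fixes $X$, so $\Gamma=\Gal(P'/P)$ acts on $\Oo'\{X\}$. We check the hypotheses of Proposition~\ref{fixed} for $\Oo'$. As $\Oo'$ is perfect, each of its primes $\p$ generates a prime of $\Oo_\Omega$, which we also denote by $\p$. By Lemma~\ref{ring}(1), the congruences in \eqref{star} may be checked in $R$.

\stp{Case (A).} Take $\q=\m$ and $h=0$. Let $\p=I_\sigma\subsetneq\m$, let $n$ be the order of $\sigma$ in $\Gamma$, and put $y=\sigma z/z$. Then $\sigma y\equiv y\bmod\p$ and $\prod_{i<n}\sigma^iy=1$, so $y^n-1\in\p$. By \eqref{good}, $\Theta(y)^n-1\in\p R$. Thus $\Theta(y)/y$ is a root of unity in the domain $R/\p R$, and it is congruent to $1$ modulo $\M$. In characteristic $p$ such a root of unity equals $1$. Hence
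\[
1+f_\sigma=(1+X)\,\Theta(y)/y\equiv1+X\bmod\p R,
\]
which is \eqref{star}.

\stp{Case (B).} Write $\sigma\xi=g_\sigma(\xi)$ with $g_\sigma\in\Oo_C\{X\}$, so that $f_\sigma$ is obtained from $g_\sigma$ by applying $\varphi$ to the coefficients. Call a prime $\p$ \emph{special} if $\xi\equiv c\bmod\p$ for some $c\in\Oo_C$. The ideal $\m$ is special. Let $\q$ be the smallest special prime among $\m$ and the $I_\sigma$, and let $\xi\equiv c\bmod\q$ with $c\in\Oo_C$.

Then $g_\sigma(c)\equiv\sigma c\bmod\q$ for all $\sigma\in G$. Applying $\varphi$ gives $f_\sigma(\varphi c)\equiv\sigma(\varphi c)\bmod\q$. In particular the residue of $\varphi c$ at $\q$ is fixed by $\Gal(\Omega/P')$. This group maps onto the absolute Galois group of the residue field of $P'$ at $\q$, which is perfect. So $\varphi c\equiv h\bmod\q$ for some $h\in\Oo'$, and $h$ is fixed modulo $\q$.

Now let $\p=I_\sigma\subsetneq\q$. Since $\p$ is not special and $C$ is algebraically closed, the residue of $\xi$ modulo $\p$ is transcendental over $\Oo_C/(\p\cap\Oo_C)$. We have $g_\sigma(\xi)=\sigma\xi\equiv\xi\bmod\p$, because $\xi\in\Oo'$. By Lemma~\ref{ring}(2), the coefficients of $g_\sigma-X$ lie in $\p$. Applying $\varphi$ gives \eqref{star}.

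\medskip
In both cases Proposition~\ref{fixed} yields $h\in\m$ with $f_\sigma(h)=\sigma h$ for all $\sigma\in G$. Evaluation at $h$ is then an equivariant homomorphism $R_\Omega\to\Omega$. Let $\iota$ be its composite with $\Theta$. By \eqref{good}, $\iota(f)\sim f$ for all $f\in S$.
\end{proof}

We now allow the field itself to be imperfect.

\begin{thm}\label{transfer}
Let $(K,v)$ be a henselian nontrivially valued field with perfect completion, and $N$ a full subfield. Then $(N,v)\preceq(K,v)$.
\end{thm}

\begin{proof}
The field $N$ is henselian, being relatively algebraically closed. In characteristic $0$, henselian fields eliminate field quantifiers relative to the leading term structures $K^\times/(1+n\m)$, $n\geq1$ \cite{basarab,flenner}. These are the same for $N$ and $K$ by density, and the theorem follows.

Assume the characteristic is $p>0$. Let $(L,L',v)$ be an $\aleph_1$-saturated elementary extension of $(K,N,v)$. Let $P$ be the perfect hull of $L$, with $\Omega$ and $G$ as above. Since $L^p$ is dense in $L$, both $L$ and $L'$ are dense in $P$.

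For $\{M_1,M_2\}=\{L,L'\}$, a \emph{matching} from $M_1$ to $M_2$ is a tight embedding $\varphi:\widetilde E\to\Omega$, where $E\subseteq M_1$ is countable, $\varphi(E)\subseteq M_2$, and both $M_1/E$ and $M_2/\varphi(E)$ are separable. It restricts to an isomorphism of valued fields $E\to\varphi(E)$, and its inverse is a matching from $M_2$ to $M_1$. For every countable $E\preceq L'$, the identity on $\widetilde E$ is a matching. By back-and-forth, it suffices to extend a matching $\varphi$ to $\widetilde{E_1}$, for any countable $E_1$ with $E\subseteq E_1\preceq M_1$.

Let $B$ be a $p$-basis of $E_1$ over $E$. We look for elements $y_f\in L(f)$, for $f\in E_1^s$, such that:
\begin{itemize}
\item[(i)] $f\mapsto y_f$ is a $G$-equivariant ring homomorphism agreeing with $\varphi$ on $E^s$, and $y_f\sim f$;
\item[(ii)] $y_f\in M_2$ for $f\in E_1$;
\item[(iii)] $(y_b)_{b\in B}$ is $p$-independent over $M_2^p\varphi(E)$.
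\end{itemize}
The unique extension of such a map to $\widetilde{E_1}$ is a matching extending $\varphi$. These are countably many first-order conditions. So by saturation we need only satisfy those which involve a given finite $G$-stable set $S\subseteq E_1^s\setminus\{0\}$ and a given finite $B_0\subseteq B$.

Choose a finitely generated subextension $F_0/E$ of $E_1/E$ with $B_0\subseteq F_0$ and $S\subseteq F_0^s$. It is separable, and $B_0$ is $p$-independent in $F_0$ over $E$. So $B_0$ is part of a separating transcendence basis $x=(x_1,\dots,x_n)$ of $F_0/E$. Add to $S$ the $x_i$ and the inverse of a suitable element of $E[x]$, so that $A=E^s[S]$ is \'etale over $E^s[x]$. Proposition~\ref{lift} gives an equivariant $\iota:A\to\Omega$ which agrees with $\varphi$ on $E^s$ and has $\iota f\sim f$ on $S$. Note that $\iota(x)\in P^n$.

For $\delta\in v\Omega$, consider the homomorphisms $\iota':A\to\Omega$ that agree with $\varphi$ on $E^s$ and satisfy $v(\iota'f-\iota f)>\delta$ for $f\in S$. This set is stable under $\iota'\mapsto\sigma\iota'\sigma^{-1}$. If $\delta$ is large, its members have $\iota'f\sim f$ on $S$. By the implicit function theorem, for large $\delta$ the map $\iota'\mapsto\iota'(x)$ is injective on this set and its image contains a neighbourhood of $\iota(x)$.

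We have $[M_2:M_2^p\varphi(E)]\geq p^{|B_0|}$. If the degree of imperfection is finite, this holds because $[M_2:M_2^p\varphi(E)]=[M_1:M_1^pE]$. If it is infinite, it holds by saturation. Now $M_2$ is dense in $P$, and a proper subfield of $M_2$ contains no ball. Choosing one coordinate at a time, we find $\iota'$ as above with $\iota'(x)\in M_2^n$ and with $\iota'(B_0)$ $p$-independent over $M_2^p\varphi(E)$.

Since $G$ fixes $\iota'(x)$, injectivity shows that $\iota'$ is equivariant. Since $A$ is \'etale over $E^s[x]$, the values of $\iota'$ are separably algebraic over $M_2$. Together these give $\iota'f\in L(f)$ for $f\in S$. For $f\in S\cap E_1$ they give $\iota'f\in M_2$, as $M_2$ is relatively algebraically closed in $L$. So $y_f=\iota'f$ meets the given conditions.
\end{proof}

\begin{thm}\label{main}
Let $(K,v)$ be a henselian nontrivially valued field with perfect completion. Every finite $T\subseteq\Th(K;\Lv)$ has a model whose underlying field interprets $(\N,+,\cdot)$ with parameters. Hence $K$ is finitely undecidable, both as a field and as a valued field.
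\end{thm}

\begin{proof}
Density of $K^p$ is expressed by an $\Lv$-sentence. So Theorem~\ref{transfer} applies to every model of $\Th(K;\Lv)$, and $T$ holds in all their full subfields. By Corollary~\ref{criterion}, $(N_q,v)\models T$ for large $q$. Now use Proposition~\ref{build}(4) and Theorem~\ref{tarski}. If $T$ consists of $\Lr$-sentences, apply the latter to the pure field $N_q$.
\end{proof}

\section{Henselian Fields in General}\label{rest}

The argument of \S\ref{disc} depends on the ideals $I_\sigma$ being prime, which fails for wildly ramified extensions of $\F_p((t))$. The construction of \S\ref{construction}, however, applies to every henselian field. We keep its notation, including the tuple $u$.

\begin{definition}\label{rel}
A \emph{local formula} is a Boolean combination of atomic $\Lv(u)$-formulas and formulas of the form
\[
\text{``$c\neq0$, the elements $c,a_1,\dots,a_n$ lie in $\Oo$, and $\Oo/c\m\models\chi(a_1,\dots,a_n)$''},
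\]
where $\chi$ is any $\Lr$-formula and $c,a_1,\dots,a_n$ are terms. A sentence is \emph{relatively $\forall\exists$} if it has the form $\forall\bar x\,\exists\bar y\,\psi$ with $\psi$ local.
\end{definition}

These include the $\forall\exists$ sentences and all sentences about the residue field. They also include the axioms of \emph{extremality} \cite{akp}, which state that $v\circ f$ attains a maximum on $\Oo^n$ for every polynomial $f$ over $\Oo$. Indeed, the maximum is attained at $a$ exactly when $f(a)=0$ or $f$ has no zero in $\Oo/f(a)\m$.

\begin{thm}\label{general}
Let $(K,v)$ be any henselian nontrivially valued field. Let $T$ be a finite set of sentences which follow from the theory of the value group and the relatively $\forall\exists$ sentences true in $(K,v)$. Then $T$ has a model whose underlying field interprets $(\N,+,\cdot)$ with parameters, and $\Cons(T)$ is undecidable.
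\end{thm}

\begin{proof}
Let $N\ni u$ be a full subfield of a model $L$ of $\Th(K;\Lv(u))$. By Corollary~\ref{criterion} and Theorem~\ref{tarski}, it suffices to show that $N\models T$. By density, $N$ and $L$ have the same value group, and the same rings $\Oo/c\m$ for nonzero $c\in\Oo_N$. So local formulas are absolute between them.

Let $\psi$ be local, and suppose $L\models\psi(\bar a,\bar b)$ with $\bar a$ in $N$. We argue as in Kuhlmann's proof that a henselian field is existentially closed in separable subextensions of its completion \cite{tame}. Choose a separating transcendence basis $x$ of $N(\bar b)/N$. Choose a finitely generated $N$-algebra $A\subseteq N(\bar b)$ which contains $\bar b$ and $x$ and is \'etale over $N[x]$.

By density and the implicit function theorem in $L$, there are $N$-homomorphisms $\iota:A\to L$, arbitrarily close to the inclusion, with $\iota(x)$ in $N$. Their values are algebraic over $N$, hence lie in $N$. A term of $\psi$ that vanishes at $(\bar a,\bar b)$ also vanishes at $(\bar a,\iota\bar b)$, and the other terms move arbitrarily little. So $\psi(\bar a,\iota\bar b)$ holds when $\iota$ is close enough to the inclusion. Thus every relatively $\forall\exists$ sentence true in $L$ is true in $N$.
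\end{proof}

\begin{cor}\label{laurent}
The field $\F_p((t))$ is finitely undecidable if either of the following holds:
\begin{enumerate}
\item its $\Lv(t)$-theory is model complete;
\item all extremal valued fields of characteristic $p$ with residue field $\F_p$ and value group a $\Z$-group are elementarily equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Take $u=t$. A model complete theory has $\forall\exists$ axioms, and $\F_p((t))$ is extremal because its valuation ring is compact. So in either case Theorem~\ref{general} applies to every finite subtheory.
\end{proof}

We return to the unconditional consequences of Theorem~\ref{main}.

\begin{cor}\label{final}
A t-henselian field is finitely undecidable if it is perfect, or has characteristic $p>0$ and finitely many Artin--Schreier extensions, or is \textup{NTP}$_2$, or is $n$-dependent for some $n$.
\end{cor}

\begin{proof}
Each hypothesis depends only on the theory of the field, so we may assume the field carries a nontrivial henselian valuation. A perfect field has perfect completion. A nontrivially valued field of characteristic $p$ with finitely many Artin--Schreier extensions is dense in its perfect hull \cite{finmany}. An infinite field of characteristic $p$ has finitely many such extensions if it is NTP$_2$ \cite[Theorem 3.1]{cks}, and none if it is $n$-dependent \cite{hempel}. So Theorem~\ref{main} applies in every case.
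\end{proof}

\begin{exmp}\leavevmode
\begin{enumerate}
\item The Hahn field $\F_p((t^{\Q}))$ is not Kaplansky, and the perfect hull of $\F_p((t))$ is not separably defectless. Both are finitely undecidable.
\item The maximal Galois $p$-extension of $\F_p((t))$ is imperfect and has no Artin--Schreier extensions. It is finitely undecidable.
\item Tyrrell asks at the end of \cite{tyrrell} whether a henselian field that is finitely undecidable as a valued field must be so as a field. Theorem~\ref{main} gives a positive answer for all the fields covered by his main theorem, including those with no nontrivial definable henselian valuation.
\end{enumerate}
\end{exmp}

Any counterexample to Problem~\ref{prob} must therefore have positive characteristic and imperfect completion, and its theory must have TP$_2$. A decidable finite subtheory of it cannot follow from its relatively $\forall\exists$ sentences and the theory of its value group. We do not know whether such a field exists.

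\end{document}
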